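\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tmix}{t^N_{\mathrm{mix}}}

\title{A short proof of the mixing time bounds for the exclusion process
in ballistic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmid bounded the mixing time of the simple exclusion process on a segment of size $N$
in non-nestling, marginal nestling and plain nestling ballistic environments. We give an
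elementary proof of all parts of his theorem by applying the generator to explicit
functions of the height profile. In the marginal nestling case, the method also improves
the upper bound from $N\log^3(N)$ to $N\log(N)$. This is the correct order when sites
without drift have positive probability.
\end{abstract}

\noindent\textbf{Keywords:} Exclusion process, mixing time, random environment,
Lyapunov function\\
\textbf{AMS subject classification:} 60K37, 60J27

\section{Introduction}

A single random walker in a ballistic environment crosses a segment in linear time.
A positive density of walkers which may not share a site can be much slower, since a
queue forms in front of each stretch where the drift is weak or reversed.
Schmid \cite{Schmid} quantified this effect in terms of mixing times. The purpose of this
note is to derive his theorem from a few generator computations on the finite segment.

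\subsection{The model}

Let $\omega=(\omega(x))_{x\in\Z}$ be i.i.d.\ with values in $(0,1]$ and law $\P$. Write
$[N]=\{1,\dots,N\}$ and
\[
p_x:=\omega(x),\qquad q_x:=1-\omega(x+1).
\]
Let $\Omega_{N,k}$ be the set of $\eta\in\{0,1\}^N$ with exactly $k$ ones, and put
$\bar\eta:=1-\eta$. Ones mark \textbf{occupied} sites and zeros mark \textbf{vacant}
sites. The \textbf{simple exclusion process} $(\eta_t)_{t\ge0}$ is the Markov chain on
$\Omega_{N,k}$ with generator
\[
\cL f(\eta)=\sum_{x=1}^{N-1}
\big(p_x\,\eta(x)\bar\eta(x+1)+q_x\,\bar\eta(x)\eta(x+1)\big)
\big[f(\eta^{x,x+1})-f(\eta)\big],
\]
where $\eta^{x,y}$ is $\eta$ with the entries at $x$ and $y$ swapped. For fixed $\omega$,
let $P_\eta$ and $E_\eta$ refer to the chain started from $\eta$. We set $m:=N-k$. The
\textbf{ground state} $\vartheta:=\mathbf 1_{(m,N]}$ can be reached from every
configuration, so there is a unique stationary distribution $\pi$. The
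\textbf{mixing time} is
\[
\tmix:=\inf\Big\{t\ge0\colon
\max_{\eta}\|P_\eta(\eta_t\in\cdot\,)-\pi\|_{\mathrm{TV}}<\tfrac14\Big\}.
\]
An estimate in Landau notation holds \textbf{with high probability} if, for some
deterministic implied constant, its $\P$-probability tends to one as $N\to\infty$.

\subsection{Main results}

Throughout, we assume that $k=k(N)$ satisfies $\kappa N\le k\le(1-\kappa)N$ for some
$\kappa>0$ and all large $N$, and that the environment is ballistic, that is,
\begin{equation}\label{ballistic}
\rho:=\E\left[\frac{1-\omega(1)}{\omega(1)}\right]<1 .
\end{equation}
The following is \cite[Theorem 1.1]{Schmid}, except that part (ii)(b) is stated there
with the weaker bound $\cO(N\log^3(N))$.

\begin{theorem}\label{main}
The mixing time satisfies the following bounds.
\begin{itemize}
\item[(i)] \textbf{Non-nestling case.} If $\P(\omega(1)\ge\frac12+\varepsilon)=1$ for
some $\varepsilon>0$, then $\tmix=\Theta(N)$ almost surely.
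\item[(ii)] \textbf{Marginal nestling case.} Suppose that $\P(\omega(1)\ge\frac12)=1$
and that the assumption of (i) fails.
\begin{itemize}
\item[(a)] There is a function $f$ with $f(N)\to\infty$ and $\P(\tmix\le f(N)N)\to0$.
If $\P(\omega(1)=\frac12)>0$, one can take $f=\Theta(\log(N))$.
\item[(b)] With high probability, $\tmix=\cO(N\log^2(N))$.
\end{itemize}
\item[(iii)] \textbf{Plain nestling case.} If $\P(\omega(1)<\frac12)>0$, then
$\tmix=\Omega(N^{1+\delta})$ with high probability, where $\delta>0$ depends only
on $\P$.
\end{itemize}
\end{theorem}

Running the argument for (ii)(b) a second time with another parameter gives a sharper
bound. It is not used in the proof of Theorem \ref{main}.

\begin{theorem}\label{sharp}
In the marginal nestling case, $\tmix=\cO(N\log(N))$ with high probability. Hence, if
also $\P(\omega(1)=\frac12)>0$, then $\tmix=\Theta(N\log(N))$ with high probability.
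\end{theorem}

\subsection{Related work}

For a constant bias, Benjamini, Berger, Hoffman and Mossel \cite{BBHM} proved a linear
bound on the mixing time by estimating the hitting time of the ground state. We use the
same reduction. Weighted sums of heights are the basis of Wilson's analysis of the
unbiased case \cite{Wilson}. With a constant bias, a suitable exponential of the height
solves a linear equation, which is G\"artner's discrete Hopf--Cole transform
\cite{Gartner}. Such exponentials were applied to mixing times by Greenberg, Randall and
Streib \cite{GRS}, Levin and Peres \cite{LP}, and Labb\'e and Lacoin \cite{LL}. Varying
biases which are bounded away from zero are treated in \cite{GRS,MS}, so short proofs of
the upper bound in (i) were already available.

For nestling environments, Schmid \cite{Schmid} obtains the lower bounds by locating an
interval of small drift and coupling a modified dynamics on it to a boundary driven
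exclusion process. For (iii), he then uses the exact solution of that process by Blythe
et al.\ \cite{BECE}. His upper bound combines the censoring inequality \cite{PW}, a
scheme of alternating boxes, the exclusion process on $\Z$, second class particles and a
recursion over scales. Lacoin and Yang \cite{LY} later proved a linear lower bound for
arbitrary environments. For uniformly elliptic, transient, plain nestling environments,
they also obtained a polynomial upper bound and a lower bound whose exponent they
conjecture to be optimal. We know of no proof of (ii)(b) other than the one
in \cite{Schmid}.

We keep Schmid's idea that one unfavorable interval acts as a barrier, but we bound the
current through it by a telescoping sum. For the upper bounds, we use that the
Hopf--Cole identity survives as an inequality in an inhomogeneous environment. The step
which we believe to be new is to join two such transforms, one for particles and one for
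vacant sites, at a well chosen edge. The resulting Lyapunov function replaces all of the
tools listed in the previous paragraph. No earlier result on exclusion processes is
assumed.

\subsection{Outline of the paper}

Section \ref{sec:coupling} introduces the height function and the monotone coupling.
All lower bounds are proved in Section \ref{sec:lower}, and all upper bounds in
Section \ref{sec:upper}. These two sections are independent of each other.

\subsection{Open problems}

Theorem \ref{sharp} settles one case of \cite[Question 1.1]{Schmid}. Our Lyapunov
function requires $\omega\ge\frac12$, so it does not address the upper bounds
conjectured in \cite{LY,Schmid} for plain nestling environments. We also leave the
following open.

\begin{question}
In the marginal nestling case without an atom at $\frac12$, how does the order of
$\tmix$ depend on the law of $\omega(1)$ near $\frac12$?
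\end{question}

\section{Height function and canonical coupling}\label{sec:coupling}

The \textbf{height} of $\eta$ at $x\in\{0,\dots,N\}$ is
$h_x=h_x(\eta):=\sum_{y=1}^x\eta(y)$. All heights are minimal for $\vartheta$ and maximal
for $\theta:=\mathbf 1_{[k]}$. A jump across the edge $\{x,x+1\}$ changes only $h_x$.
Hence, for $x\in[N-1]$ and any function $\varphi$,
\begin{equation}\label{generator}
\begin{split}
\cL\varphi(h_x)={}&p_x\,\eta(x)\bar\eta(x+1)\,[\varphi(h_x-1)-\varphi(h_x)]\\
&+q_x\,\bar\eta(x)\eta(x+1)\,[\varphi(h_x+1)-\varphi(h_x)] .
\end{split}
\end{equation}
We will combine this with the identity
\begin{equation}\label{gradient}
\eta(x)\bar\eta(x+1)-\bar\eta(x)\eta(x+1)=\eta(x)-\eta(x+1).
\end{equation}
Since $\log(a)\le a-1$, every positive function $F$ satisfies
\begin{equation}\label{log}
\cL\log(F)\le\frac{\cL F}{F}.
\end{equation}
Recall also Dynkin's formula
$E_\eta[F(\eta_\sigma)]=F(\eta)+E_\eta[\int_0^\sigma\cL F(\eta_t)\,\mathrm dt]$, valid
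for every function $F$ and every bounded stopping time $\sigma$. Let $\tau$ denote the
\textbf{hitting time} of $\vartheta$.

\begin{lemma}\label{hitting}
In every environment, $\tmix\le4E_\theta[\tau]$.
\end{lemma}

\begin{proof}
For each $x\in[N-1]$, replace $h_x$ by $\max(h_{x-1},h_{x+1}-1)$ at rate $p_x$, and by
$\min(h_{x-1}+1,h_{x+1})$ at rate $q_x$. This produces the exclusion process. Use the
same Poisson clocks for all initial states. Both updates preserve the pointwise order of
height functions, so all copies agree once the copy started from $\theta$ has reached
$\vartheta$. The distance to $\pi$ at time $t$ is therefore at most
$P_\theta(\tau>t)\le E_\theta[\tau]/t$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Stationary distribution and a criterion for slow mixing}

We first show that few particles lie in $[m]$ in equilibrium. The swap in the proof is
the one used in \cite{LP} and \cite[Lemma 4.1]{Schmid}.

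\begin{lemma}\label{stationary}
Almost surely, $\pi(h_m\ge\kappa N/4)\le\frac14$ for all large $N$.
\end{lemma}

\begin{proof}
By detailed balance, $\pi(\eta)$ is proportional to
$\prod_{i=1}^{N-1}(q_i/p_i)^{h_i(\eta)-h_i(\vartheta)}$, where $0^0=1$. If $x<y$,
$\eta(x)=1$ and $\eta(y)=0$, it follows that
$\pi(\eta)=\pi(\eta^{x,y})\prod_{i=x}^{y-1}q_i/p_i$. Summing over such $\eta$ gives
\[
\pi\big(\eta(x)=1,\ \eta(y)=0\big)\le\prod_{i=x}^{y-1}\frac{q_i}{p_i}
\le\frac1{\omega(x)}\prod_{i=x+1}^{y-1}\frac{1-\omega(i)}{\omega(i)} .
\]
The right-hand side has mean $(1+\rho)\rho^{y-x-1}$. The number of vacant sites in
$(m,N]$ equals $h_m$, so $h_m^2=\sum_{x\le m<y}\eta(x)\bar\eta(y)$, and
\[
\E\Big[\sum_\eta\pi(\eta)h_m(\eta)^2\Big]\le2\sum_{n\ge1}n\rho^{n-1}<\infty .
\]
By Markov's inequality, the claimed bound fails with probability $\cO(N^{-2})$. The
Borel--Cantelli lemma concludes the proof.
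\end{proof}

Thus order $N$ particles have to cross each site of $[m/2,m]$, and it suffices to bound
the current near one of these sites.

\begin{proposition}\label{criterion}
Almost surely, the following holds for all large $N$. If a site $x\in[m/2,m]$, a number
$J>0$ and a function $\Phi\colon\Omega_{N,k}\to\R$ satisfy
\[
|\Phi-h_x|\le\frac{\kappa N}{32}\qquad\text{and}\qquad\cL\Phi\ge-J ,
\]
then $\tmix\ge\kappa N/(16J)$.
\end{proposition}

\begin{proof}
Start from $\theta$ and let $t\le\kappa N/(16J)$. The random variable
$h_x(\theta)-h_x(\eta_t)$ is nonnegative. By Dynkin's formula, its mean is at most
$Jt+\kappa N/16\le\kappa N/8$. Hence it is at most $\kappa N/4$ with probability at
least $\frac12$. Since $h_x(\theta)=\min(x,k)\ge\kappa N/2$ and $h_m\ge h_x$, we get
$P_\theta(h_m(\eta_t)\ge\kappa N/4)\ge\frac12$. By Lemma \ref{stationary}, the distance
to $\pi$ at time $t$ is at least $\frac14$.
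\end{proof}

The choice $x=m$, $\Phi=h_m$ and $J=1$ proves the lower bound in Theorem \ref{main} (i).

For the other cases, call $x$ a $(p,M)$\textbf{-barrier} if the interval $[x-M,x+M+1]$
is contained in $[m/2,m]$ and $\omega\le p$ on it. With $q:=1-p$, we then have
\begin{equation}\label{barrier}
p_y\le p\quad\text{and}\quad q_y\ge q\qquad\text{for all }y\in I:=\{x-M,\dots,x+M\}.
\end{equation}

\begin{lemma}\label{runs}
Let $\beta:=\P(\omega(1)\le p)>0$, and let $c>0$ satisfy $2c\log(1/\beta)<1$. If
$1\le M\le c\log(N)$, then a $(p,M)$-barrier exists with high probability.
\end{lemma}

\begin{proof}
There are $\Omega(N/\log(N))$ disjoint intervals of $2M+2$ sites in $[m/2,m]$. They
yield barriers independently, each with probability at least
$\beta^2N^{-2c\log(1/\beta)}$.
\end{proof}

\subsection{Proof for marginal nestling environments}

\begin{proof}[Proof of Theorem \ref{main} (ii)(a)]
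Let $x$ be a $(p,M)$-barrier with $p\in[\frac12,1]$. By \eqref{generator},
\eqref{barrier} and \eqref{gradient}, every $y\in I$ satisfies
\[
-\cL h_y\le p\,\eta(y)\bar\eta(y+1)-q\,\bar\eta(y)\eta(y+1)
\le q\,\big(\eta(y)-\eta(y+1)\big)+(p-q).
\]
The first term on the right telescopes. So $\Phi:=\frac1{2M+1}\sum_{y\in I}h_y$ satisfies
\[
|\Phi-h_x|\le M\qquad\text{and}\qquad-\cL\Phi\le\frac1{2M}+(2p-1).
\]
If $\P(\omega(1)=\frac12)>0$, take $p=\frac12$ and $M=\lfloor c\log(N)\rfloor$.
Lemma \ref{runs} and Proposition \ref{criterion} give $\tmix=\Omega(N\log(N))$ with high
probability.

In general, fix $M\geq 1$ and take $p=\frac12+\frac1{4M}$. Then
$\P(\omega(1)\le p)>0$, because the assumption of (i) fails. Hence
$\tmix\ge\kappa MN/16$ with high probability. As $M$ is arbitrary, there are
$N_1<N_2<\cdots$ such that $\P(\tmix\le jN)\le1/j$ for all $N\ge N_j$. Set $f(N):=j$ for
$N_j\le N<N_{j+1}$.
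\end{proof}

\subsection{Proof for plain nestling environments}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Choose $p\in(0,\frac12)$ with $\P(\omega(1)\le p)>0$, and set $\mu:=q/p>1$. By
Lemma \ref{runs}, with high probability there is a $(p,M)$-barrier $x$ with
$M=\lfloor c\log(N)\rfloor$. Define
\[
a_y:=\mu^{-h_y},\qquad b_y:=\mu^{y-x-h_y},\qquad G:=\sum_{y\in I}(a_y+b_y).
\]
Since $p(\mu-1)=q(1-\mu^{-1})=q-p$, equations \eqref{generator}, \eqref{barrier} and
\eqref{gradient} give
\[
\cL G\le(q-p)\sum_{y\in I}(a_y+b_y)\big(\eta(y)-\eta(y+1)\big).
\]
We have $a_y=a_{y-1}$ if $y$ is vacant, and $b_y=b_{y-1}$ if $y$ is occupied. Therefore
\begin{align*}
a_y\big(\eta(y)-\eta(y+1)\big)&=a_y\bar\eta(y+1)-a_{y-1}\bar\eta(y),\\
b_y\big(\eta(y)-\eta(y+1)\big)&=b_{y-1}\eta(y)-b_y\eta(y+1).
\end{align*}
Both expressions telescope, and we obtain
\[
\cL G\le a_{x+M}+b_{x-M}=\mu^{-M}(b_{x+M}+a_{x-M})\le\mu^{-M}G .
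\]
Set $\Phi:=-\log(G)/\log(\mu)$. Then $\cL\Phi\ge-\mu^{-M}/\log(\mu)$ by \eqref{log}.
Moreover, $|\Phi-h_x|=\cO(M)$, because $\mu^{-h_x}\le G\le(4M+2)\mu^{M-h_x}$.
Proposition \ref{criterion} yields $\tmix=\Omega(N\mu^M)=\Omega(N^{1+\delta})$ with
$\delta:=c\log(\mu)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

From now on, $\omega\ge\frac12$. Call a site $x$ \textbf{good} if
$\omega(x)\ge\frac12+\varepsilon$. By \eqref{ballistic}, we can fix
$\varepsilon\in(0,\frac12]$ such that a site is good with probability $\alpha>0$. In the
non-nestling case, we choose it such that $\alpha=1$. For a parameter
$\lambda\in(1,1+2\varepsilon]$, set $r_x:=\lambda$ if $x$ is good and $r_x:=1$
otherwise. All we use about the rates is that
\begin{equation}\label{rates}
2p_x\ge r_x\qquad\text{and}\qquad 2q_x\le1 .
\end{equation}
Only the value $\lambda=1+2\varepsilon$ is needed for Theorem \ref{main}. The letter $C$
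denotes absolute constants, which may change from line to line.

\subsection{Road map for the proof}

We choose a site $z$ close to $m$ around which good sites are abundant. We then consider
a weighted sum $F$ of exponentials, whose exponents count the particles to the left of
$z$ and the vacant sites to the right of $z$. A summation by parts shows that $\log(F)$
decreases at a rate of order at least $\ell^{-2}$, where $\ell$ is the scale of the
largest gap between good sites. Initially $\log(F)=\cO(N)$. So after a time
$\cO(N\ell^2)$, only a bounded number of jumps remain to reach $\vartheta$.

\subsection{The choice of an anchor}

Given a site $z$, define
\[
g_x:=\begin{cases}
(r_xr_{x+1}\cdots r_{z-1})^{1/3}&\text{if }x\le z,\\
(r_{z+1}r_{z+2}\cdots r_{x-1})^{1/3}&\text{if }x>z.
\end{cases}
\]
Thus $g_z=g_{z+1}=1$, and $g_x$ is nondecreasing as $x$ moves away from $z$. A good site
$z\in[m]$ is an \textbf{anchor} if
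\begin{equation}\label{anchor}
\sum_{x=1}^{z}g_x^{-2}\le B\quad\text{and}\quad\sum_{x=z+1}^{N}g_x^{-2}\le B,
\qquad\text{where }B:=\frac74\cdot\frac{\lambda}{\lambda-1}.
\end{equation}
If all sites are good, this holds with room to spare. Indeed,
$1-t^{2/3}\ge\frac23(1-t)$ for $t\in[0,1]$, and so
\begin{equation}\label{allgood}
\sum_{n\ge0}\lambda^{-2n/3}\le\frac32\cdot\frac{\lambda}{\lambda-1}.
\end{equation}

\begin{lemma}\label{anchors}
For fixed $\lambda$, we have
$\lim_{s\to\infty}\liminf_{N\to\infty}\P([m-s,m]\text{ contains an anchor})=1$.
\end{lemma}

\begin{proof}
For $z\in\Z$, let $A_z$ be the event that $z$ is good and that \eqref{anchor} holds with
the sums extended to all integers $x\le z$ and $x>z$, respectively. The random variable
$\Sigma:=\sum_{n\ge0}(r_1\cdots r_n)^{-2/3}$ has finite mean, since $\E[r_1^{-2/3}]<1$.
Condition on all sites within distance $j$ of $z$ being good. Each extended sum then has
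the law of $\sum_{n=0}^{j-1}\lambda^{-2n/3}+\lambda^{-2j/3}\Sigma$. Taking $j$ large and
using \eqref{allgood}, we see that $\P(A_z)>0$. The events $A_z$ are shifts of each
other, so by ergodicity
$\P(A_{m-s}\cup\dots\cup A_m)=\P(A_{-s}\cup\dots\cup A_0)\to1$ as $s\to\infty$.
\end{proof}

To measure the gaps between good sites, let $\ell\in[N]$ be such that
\begin{equation}\label{gaps}
r_{x+1}r_{x+2}\cdots r_{x+\ell}\ge2\qquad\text{for all }0\le x\le N-\ell .
\end{equation}
On each of $[1,z]$ and $[z+1,N]$, the sequence $g$ then grows by a factor of at least
$2^{1/3}$ in any $\ell$ steps away from $z$. Comparison with geometric series gives
\begin{equation}\label{geometric}
\begin{aligned}
\sum_{y=1}^{x}g_y^{-2}&\le C\ell g_x^{-2},&\qquad
\sum_{y=x}^{z}g_y&\le C\ell g_x&\qquad&\text{for }1\le x\le z,\\
\sum_{y=x}^{N}g_y^{-2}&\le C\ell g_x^{-2},&
\sum_{y=z+1}^{x}g_y&\le C\ell g_x&&\text{for }z<x\le N.
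\end{aligned}
\end{equation}

\subsection{The Lyapunov function}

Let $z$ be an anchor. Call $x\in[N]$ \textbf{misplaced} if $x\le z$ and $x$ is occupied,
or if $x>z$ and $x$ is vacant. Define the following functions of the configuration:
\[
u_x:=\lambda^{h_x-(x-z)^+},\qquad d_x:=|u_x-u_{x-1}|,\qquad D:=\sum_{x=1}^Ng_xd_x .
\]
The sequence $u$ increases from $u_0=1$ to $u_z$ and then decreases to
$u_N=\lambda^{z-m}\le1$. It changes by a factor $\lambda$ at each misplaced site and is
constant otherwise. In formulas,
\begin{equation}\label{increments}
\frac{d_x}{\lambda-1}=\begin{cases}
\eta(x)\,u_{x-1}=\eta(x)\,u_x/\lambda&\text{if }x\le z,\\
\bar\eta(x)\,u_x=\bar\eta(x)\,u_{x-1}/\lambda&\text{if }x>z.
\end{cases}
\end{equation}
Summing the increments, we also get
\begin{equation}\label{peak}
2u_z=u_0+u_N+\sum_{x=1}^Nd_x\le2+D .
\end{equation}

\begin{proposition}\label{lyapunov}
If $z$ is an anchor and \eqref{gaps} holds, there is a function $F$ on $\Omega_{N,k}$ with
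\[
\cL F\le1-\frac D{16}\qquad\text{and}\qquad1\le F\le1+C\ell^2D .
\]
\end{proposition}

\begin{proof}
By \eqref{generator} and \eqref{rates}, for $x\in[N-1]$,
\[
2\cL u_x\le(\lambda-1)\,u_x
\Big[\bar\eta(x)\eta(x+1)-\frac{r_x}{\lambda}\,\eta(x)\bar\eta(x+1)\Big].
\]
Since $r_x\le\lambda$, the bracket is at most $\eta(x+1)-\frac{r_x}\lambda\eta(x)$, and
also at most $\bar\eta(x)-\frac{r_x}\lambda\bar\eta(x+1)$. For $x=z$ it equals
$1-\eta(z)-\bar\eta(z+1)$, because $r_z=\lambda$. With \eqref{increments}, this becomes
\begin{equation}\label{hopfcole}
2\cL u_x\le\begin{cases}
d_{x+1}-r_xd_x&\text{if }x<z,\\
(\lambda-1)u_z-r_zd_z-r_zd_{z+1}&\text{if }x=z,\\
d_x-r_xd_{x+1}&\text{if }x>z.
\end{cases}
\end{equation}
Define weights by $w_z:=B/\lambda$ and
\[
w_x:=g_{x+1}^3\sum_{y=1}^xg_y^{-2}\quad(0\le x<z),\qquad
w_x:=g_x^3\sum_{y=x+1}^Ng_y^{-2}\quad(z<x\le N).
\]
They are chosen so that $w_0=w_N=0$ and
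\begin{equation}\label{weights}
r_xw_x-w_{x-1}\ge g_x\quad(1\le x\le z),\qquad
r_{x-1}w_{x-1}-w_x\ge g_x\quad(z<x\le N).
\end{equation}
Indeed, for $x=z$ and $x=z+1$, these are the two inequalities in \eqref{anchor}. For all
other $x$ equality holds, as $r_xg_{x+1}^3=g_x^3$ for $x<z$ and
$r_{x-1}g_{x-1}^3=g_x^3$ for $x>z+1$. Now set
\[
F:=1+\sum_{x=1}^zw_x(u_x-u_0)+\sum_{x=z+1}^{N-1}w_x(u_x-u_N).
\]
Multiply \eqref{hopfcole} by $w_x$ and sum over $x$. By \eqref{weights}, the coefficient
of each $d_x$ is at most $-g_x$. Since $(\lambda-1)w_z=\frac74$, we obtain from
\eqref{peak} that
\[
2\cL F\le\frac74\,u_z-D\le\frac74-\frac D8 .
\]
This proves the first claim.

For the second claim, note that $w_x\le C\ell g_x$ for all $x\in[N]$. For $x\ne z$ this
follows from \eqref{geometric}. For $x=z$ it follows from
$\ell(\lambda-1)\ge\log(\lambda^\ell)\ge\log(2)$, a consequence of \eqref{gaps}. Writing
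$u_x-u_0$ and $u_x-u_N$ as sums of increments and using \eqref{geometric} again, we get
\[
0\le F-1=\sum_{y=1}^zd_y\sum_{x=y}^zw_x+\sum_{y=z+1}^Nd_y\sum_{x=z+1}^{y-1}w_x
\le C\ell^2D .\qedhere
\]
\end{proof}

\subsection{The hitting time of the ground state}

Let $W_n$ be the set of configurations which agree with $\vartheta$ outside
$(m-n,m+n]$. In particular, $W_N=\Omega_{N,k}$. Let $\sigma$ be the first time at which
$D\le32$.

\begin{lemma}\label{descent}
Suppose that $z$ is an anchor and \eqref{gaps} holds. For $n\ge m-z$ and $\eta\in W_n$,
\begin{equation}\label{sigma}
E_\eta[\sigma]\le C\ell^2\big(n\log(\lambda)+\log(N)\big).
\end{equation}
Moreover, every site $x$ which is misplaced at time $\sigma$ satisfies
\begin{equation}\label{small}
g_x\le\frac{32\,\lambda^{m-z}}{\lambda-1}.
\end{equation}
\end{lemma}

\begin{proof}
On $\{D>32\}$, Proposition \ref{lyapunov} gives $\cL F\le-D/32$ and $F\le C\ell^2D$. By
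\eqref{log}, we have $\cL\log(F)\le-1/(C\ell^2)$ on this set. Apply Dynkin's formula at
time $\sigma\wedge t$ and let $t\to\infty$. As $F\ge1$, this yields
$E_\eta[\sigma]\le C\ell^2\log(F(\eta))$.

For $\eta\in W_n$, all misplaced sites are within distance $2n$ of $z$, so they satisfy
$g_x\le\lambda^n$. Also $\sum_xd_x\le2u_z\le2\lambda^n$. Hence $D(\eta)\le2\lambda^{2n}$
and $F(\eta)\le CN^2\lambda^{2n}$, which proves \eqref{sigma}.

Finally, all values of $u$ are at least $\lambda^{z-m}$. By \eqref{increments}, a
misplaced site thus has $d_x\ge(\lambda-1)\lambda^{z-m}$. Together with $g_xd_x\le32$,
this gives \eqref{small}.
\end{proof}

\begin{proposition}\label{ground}
Suppose that $[m-s,m]$ contains an anchor and \eqref{gaps} holds. There is a constant
$K$, depending only on $\lambda$ and $s$, such that for all $n\ge s$ and $\eta\in W_n$,
\[
E_\eta[\tau]\le\ell^2\big(Cn+K\log(N)\big).
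\]
\end{proposition}

\begin{proof}
Let $z$ be the anchor. By \eqref{anchor} and the monotonicity of $g$, we have
$|x-z|\le Bg_x^2$ for all $x\in[N]$. Hence \eqref{small} shows that $\eta_\sigma\in W_b$
for an integer $b\ge s$ which depends only on $\lambda$ and $s$. Let
$T:=\max_{\eta\in W_b}E_\eta[\tau]$, which is finite. Since
$E_\eta[\tau]\le E_\eta[\sigma]+T$ for every $\eta$, it suffices by \eqref{sigma} to
show that $T\le K\ell^2\log(N)$.

Any configuration other than $\vartheta$ contains $j\ge1$ adjacent pairs $10$ and at
most $j+1$ adjacent pairs $01$. By \eqref{rates}, its mean holding time is at most $2$,
and the next jump goes to the right with probability at least $\frac13$. Start in $W_b$,
and stop upon reaching $\vartheta$ or after the first jump to the left. Initially there
are at most $b^2$ pairs $x<y$ with $\eta(x)=1$ and $\eta(y)=0$. Each jump to the right
lowers their number by one and preserves $W_b$. So we stop after a mean time of at most
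$2b^2$. With probability at least $3^{-b^2}$ we are then at $\vartheta$, and otherwise
we are in $W_{b+1}$. By \eqref{sigma} and the strong Markov property,
\[
T\le2b^2+C\ell^2\big(b+1+\log(N)\big)+\big(1-3^{-b^2}\big)T .
\]
Solving for $T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Let $\lambda=1+2\varepsilon$. Under the assumptions of Proposition \ref{ground},
Lemma \ref{hitting} gives
\begin{equation}\label{final}
\tmix\le4\ell^2\big(CN+K\log(N)\big).
\end{equation}
In case (i), almost surely all sites are good. Then $m$ is an anchor by \eqref{allgood},
and \eqref{gaps} holds with the constant $\ell=\lceil1/\log_2(\lambda)\rceil$. Hence
$\tmix=\cO(N)$.

In case (ii), take $\ell=\lceil16\alpha^{-1}\log(N)\rceil$. By the Chernoff bound, a
given interval of $\ell$ sites contains fewer than $\alpha\ell/2$ good sites with
probability at most $e^{-\alpha\ell/8}\le N^{-2}$. So with high probability,
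\begin{equation}\label{density}
\text{any $\ell$ consecutive sites of $[N]$ include at least $\log(N)$ good sites.}
\end{equation}
This implies \eqref{gaps} for large $N$. For fixed $s$, the right-hand side of
\eqref{final} is eventually at most $5C\ell^2N$, and $C$ does not depend on $s$. Letting
$s\to\infty$ in Lemma \ref{anchors}, we conclude that $\P(\tmix\le5C\ell^2N)\to1$. The
proof of Theorem \ref{main} is complete.
\end{proof}

\subsection{Removing a logarithm}

The factor $\log(\lambda)$ in \eqref{sigma} suggests beginning with $\lambda$ close to one.

\begin{proof}[Proof of Theorem \ref{sharp}]
Keep $\ell=\lceil16\alpha^{-1}\log(N)\rceil$ and assume \eqref{density}. Set
$\lambda:=2^{A/\log(N)}$ for a constant $A\ge1$. Then \eqref{gaps} holds, and
$\lambda\le1+2\varepsilon$ for large $N$. Fix $c>0$ with $2c\log(1/\alpha)<\frac12$, and
let $j:=\lceil c\log(N)\rceil$. As in Lemma \ref{runs}, with high probability there is a
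$z\in[m-\sqrt N,m]$ such that all sites within distance $j$ of $z$ are good. By
\eqref{allgood} and \eqref{geometric}, both sums in \eqref{anchor} are at most
\[
\frac32\cdot\frac\lambda{\lambda-1}+C\ell\lambda^{-2j/3}
\le\frac32\cdot\frac\lambda{\lambda-1}+C\ell\,2^{-2Ac/3}.
\]
Since $\frac{\lambda}{\lambda-1}\ge1/\log(\lambda)\ge\log(N)/A$, we can fix $A$,
depending only on $\alpha$ and $c$, so large that $z$ is an anchor. Now \eqref{sigma}
with $n=N$ gives $E_\theta[\sigma]=\cO(N\log(N))$.

By \eqref{small}, each site $x$ misplaced at time $\sigma$ has
$\log(g_x)=\cO(\sqrt N/\log(N))$. As $g$ gains a factor $2^{1/3}$ every $\ell$ steps,
this forces $|x-z|=\cO(\sqrt N)$. Thus $\eta_\sigma\in W_n$ for some $n=\Theta(\sqrt N)$.

From time $\sigma$ on, apply Proposition \ref{ground} with the parameter
$1+2\varepsilon$ in place of $\lambda$. If $[m-s,m]$ contains an anchor for this
parameter, the remaining mean time to reach $\vartheta$ is $\cO(\sqrt N\log^2(N))$ for
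fixed $s$. Lemmas \ref{anchors} and \ref{hitting} give the upper bound. The matching
lower bound is Theorem \ref{main} (ii)(a).
\end{proof}

\end{document}
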